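\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Cyl}{\mathcal Z}
\newcommand{\setof}[2]{\left\{ #1 \;\middle|\; #2 \right\}}

\numberwithin{equation}{section}

\title[Diagonal preserving $^*$-isomorphisms: a short proof]{A short proof of the
dynamical characterization of diagonal preserving $^*$-isomorphisms of graph
$C^*$-algebras}
\author{Claude}
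\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arklint, Eilers and Ruiz proved that diagonal preserving $^*$-isomorphism of graph
$C^*$-algebras, isomorphism of graph groupoids, and orbit equivalence preserving
periodic points define the same relation on countable graphs. We give a short proof
that uses no Weyl groupoid, no groupoid of germs, no $K$-theory, and no modification
of the graphs. The main tool is a cocycle counting turns around the cycles without
exits.
\end{abstract}

\maketitle

\section{Introduction}

Matsumoto (\cite{Mat}) introduced \emph{continuous orbit equivalence} to describe what
a Cuntz-Krieger algebra and its \emph{diagonal} together record about a Markov shift,
and the notion became central through his work with Matui on flow equivalence
(\cite{MM}). Brownlowe, Carlsen and Whittaker (\cite{BCW}) extended the description to
graphs in which every cycle has an exit. For general graphs it fails, because an orbit
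equivalence cannot distinguish a sink from a loop without exits. Arklint, Eilers and
Ruiz (\cite[Theorem~5.3]{AER}) found the remedy: it suffices to require that the orbit
equivalence respect the isolated eventually periodic points.

Their proof shortens the cycles without exits to loops, deletes these loops, adjusts the
orbit equivalence at the resulting sinks, applies \cite{BCW}, and restores the loops. The
shortest proof we know of instead uses the work of Carlsen and Winger (\cite{CW}), who
pass directly from an orbit equivalence to a groupoid isomorphism. They rely on the
analysis of pseudogroups in \cite{BCW} and define the isomorphism by two separate
formulas, after which it remains to check that it is bijective, multiplicative and
bicontinuous; for continuity they refer to an argument in \cite{CEOR}. To get
from $C^*$-algebras back to dynamics, both proofs depend on the \emph{extended Weyl
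groupoid} of \cite[Section~4]{BCW}, which is assembled from germs of normalizers and
$K_1$-classes of unitaries. The generalizations in \cite{CRST} and \cite{dCK} also rest
on an extended Weyl groupoid.

Here we prove the whole theorem starting from the standard groupoid model of $C^*(E)$
alone. Mark one edge on each cycle without exits. Counting marked edges defines a
continuous homomorphism $w_E\colon\G_E\to\Z$, the \emph{winding number}, and the
identity is the only continuous endomorphism of $\G_E$ that fixes the units and
preserves $w_E$. An orbit equivalence prescribes images for the generators
$(x,1,\sigma_E(x))$ of $\G_E$. If it preserves periodic points, then changing these
images at isolated points gives them the correct winding numbers. This produces
continuous homomorphisms in both directions, and they are automatically inverse to each
other. Consequently there is no need to reconstruct a groupoid from a $C^*$-algebra.
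A diagonal preserving $^*$-isomorphism $\Psi$ only has to yield an orbit equivalence
preserving periodic points, and the orbit equations can be read off the supports of the
elements $\Psi(s_e)$.

Several ingredients come from earlier work. Over the isolated eventually periodic points,
$w_E$ is up to sign the integer $n_\eta$ in the proof of \cite[Theorem~4.2]{CW}, and the
idea of transporting that integer is due to Carlsen and Winger, who build on
\cite[Proposition~4.5]{CEOR}. The key step of Lemma~\ref{l:rigid} is the observation
behind \cite[Lemma~4.4]{CW}, and one edge per cycle is also singled out in
\cite[Proposition~5.2]{AER}. Lemma~\ref{l:criterion} is a compactness argument used in
\cite{BCW,CW}, and Lemma~\ref{l:extend} is the usual passage from orbit cocycles to
homomorphisms (cf.\ \cite{MM,CRST,Kom}). Studying a normalizer through its support goes
back to Renault (\cite[Section~4]{Ren08}), and periodic points are detected by corners in
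\cite[Lemma~4.3]{BCW} and \cite[Proposition~4.2]{AER}. What we add is the use of $w_E$ as
a continuous cocycle on the \emph{whole} groupoid, matched on generators, and the
resulting route around the Weyl groupoid.

\section{Preliminaries}

This section fixes notation and records the standard facts that we use. The conventions
are those of \cite{AER} and \cite[Section~2]{BCW}.

\subsection{Graphs, their $C^*$-algebras, and the diagonal}

A \emph{graph} $E=(E^0,E^1,r,s)$ has countably many vertices and edges. A vertex is
\emph{singular} if it emits no edges or infinitely many. Paths $e_1e_2\cdots$ satisfy
$r(e_i)=s(e_{i+1})$, and vertices count as paths of length zero. We write $E^*$ and
$E^\infty$ for the sets of finite and infinite paths, and $|x|$ for the length of $x$.
A \emph{cycle} is a finite path $\lambda$ of positive length with $s(\lambda)=r(\lambda)$.
It is \emph{vertex-simple} if its edges have distinct sources, and it has \emph{no exits}
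if each of its vertices emits exactly one edge. A cycle with no exits is a power of a
vertex-simple one, and two cycles with no exits that share a vertex have the same set of
edges.

The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$, $v\in E^0$,
and partial isometries $s_e$, $e\in E^1$, with mutually orthogonal ranges, such that
$s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ for
non-singular $v$. Put $s_v=p_v$ and $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$. The
\emph{diagonal} $\D(E)$ is the closed span of the $s_\mu s_\mu^*$, $\mu\in E^*$, and a
$^*$-isomorphism $C^*(E)\to C^*(F)$ is \emph{diagonal preserving} if it maps $\D(E)$ onto
$\D(F)$.

\subsection{The boundary path space and the groupoid model}

The \emph{boundary path space} $\partial E$ consists of the infinite paths and the finite
paths ending in a singular vertex. For $\mu\in E^*$, let $\Cyl(\mu)$ be the nonempty set
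of boundary paths that begin with $\mu$. The sets
$\Cyl(\mu)\setminus(\Cyl(\mu e_1)\cup\dots\cup\Cyl(\mu e_k))$, $k\geq0$, form a basis of
compact open sets for a Hausdorff topology (\cite[Theorems~2.1 and~2.2]{Web}). The set
$\partial E^{\geq1}$ of boundary paths of positive length is the disjoint union of the
$\Cyl(e)$, $e\in E^1$. The \emph{shift} $\sigma_E\colon\partial E^{\geq1}\to\partial E$,
which deletes the first edge, is continuous. Writing $\sigma_E^n(x)$ presupposes that
$|x|\geq n$.

The \emph{graph groupoid} is
\[
\G_E=\setof{(x,m-n,y)}{x,y\in\partial E,\ m,n\in\N_0,\ \sigma_E^m(x)=\sigma_E^n(y)},
\]
with product $(x,k,y)(y,k',z)=(x,k+k',z)$. We identify $x$ with the unit $(x,0,x)$, so
that $(x,k,y)$ has range $x$ and source $y$. This is a locally compact Hausdorff \'etale
groupoid; in particular its range map $r$ is open. It is covered by the compact open sets
\[
\Cyl(\mu,\nu)=\setof{(\mu z,|\mu|-|\nu|,\nu z)}{z\in\Cyl(r(\mu))},
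\qquad \mu,\nu\in E^*,\ r(\mu)=r(\nu),
\]
which $r$ and $s$ map homeomorphically onto $\Cyl(\mu)$ and $\Cyl(\nu)$. Isomorphisms of
topological groupoids are understood to be homeomorphisms.

A boundary path is \emph{eventually periodic} if it has the form
$\mu\lambda^\infty=\mu\lambda\lambda\cdots$ for a cycle $\lambda$. Cancelling $\nu$ shows
that
\begin{equation}\label{eq:prefix}
\text{if $\mu z=\nu z$ and $|\mu|>|\nu|$, then $\mu=\nu\lambda$ for a cycle $\lambda$,
and $z=\lambda^\infty$.}
\end{equation}
Hence $x$ is eventually periodic if and only if the \emph{isotropy group}
$r^{-1}(x)\cap s^{-1}(x)$ is nontrivial.

The following is all that we quote about $C^*$-algebras of graphs and groupoids.

\begin{theorem}\label{t:model}
Let $E$ be a graph.
\begin{enumerate}[(a)]
\item \textup{(\cite[Proposition~2.2]{BCW} and the paragraph before it.)} The full and
reduced $C^*$-algebras of $\G_E$ coincide, and there is a $^*$-isomorphism
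$C^*(E)\to C^*(\G_E)$ taking $s_e$ to $1_{\Cyl(e,r(e))}$ and $\D(E)$ onto
$C_0(\partial E)$.
\item \textup{(\cite[Proposition~II.4.2]{Ren80}.)} The inclusion of $C_c(\G_E)$ in
$C_0(\G_E)$ extends to an injective contractive linear map $C^*(\G_E)\to C_0(\G_E)$. When
elements are viewed as functions in this way, $a^*(\gamma)=\overline{a(\gamma^{-1})}$ and
$(ab)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}a(\gamma_1)b(\gamma_2)$.
\end{enumerate}
\end{theorem}

From now on, elements of $C^*(E)$ are regarded as continuous functions on $\G_E$. For
$a\in C^*(E)$, $f\in C_0(\partial E)$, $\gamma\in\G_E$ and $x\in\partial E$ we then have
\begin{equation}\label{eq:conv}
\begin{gathered}
(fa)(\gamma)=f(r(\gamma))\,a(\gamma),\qquad (af)(\gamma)=a(\gamma)\,f(s(\gamma)),\\
(aa^*)(x)=\sum_{r(\gamma)=x}|a(\gamma)|^2.
\end{gathered}
\end{equation}

\section{Orbit equivalence and winding numbers}

In this section we lift an orbit equivalence preserving periodic points to an isomorphism
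of groupoids. Throughout, $E$ and $F$ are graphs.

\subsection{Orbit equivalences and pseudogroups}

Let $W_E$ be the set of isolated eventually periodic points of $\partial E$. A point
$x=\mu\lambda^\infty$ is isolated exactly when $\lambda$ has no exits. Indeed, in that
case $\Cyl(\mu)=\{x\}$. Otherwise each of the sets $\Cyl(\mu\lambda^n)$, which form a
neighborhood basis at $x$, contains a path that leaves $x$ through an exit. So $W_E$
consists of the boundary paths that run into a cycle with no exits. In particular, for
$\gamma\in\G_E$ we have $r(\gamma)\in W_E$ if and only if $s(\gamma)\in W_E$.

\begin{definition}
A homeomorphism $\kappa\colon\partial E\to\partial F$ is an \emph{orbit equivalence} if
there are continuous $l,m\colon\partial E^{\geq1}\to\N_0$ with
\begin{equation}\label{eq:oe}
\sigma_F^{l(x)}(\kappa(x))=\sigma_F^{m(x)}(\kappa(\sigma_E(x)))
\qquad\text{for all }x\in\partial E^{\geq1},
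\end{equation}
and the same holds for $\kappa^{-1}$ with the roles of $E$ and $F$ exchanged. We say that
$\kappa$ \emph{preserves periodic points} if $\kappa(W_E)=W_F$; equivalently, an isolated
point $x$ is eventually periodic exactly when $\kappa(x)$ is.
\end{definition}

A \emph{bisection} is a subset $A\subseteq\G_E$ on which $r$ and $s$ are injective. An
open bisection defines a homeomorphism $\alpha_A\colon s(A)\to r(A)$ by
$s(\gamma)\mapsto r(\gamma)$, and these maps make up the \emph{pseudogroup}
$\mathcal P_E$. The next lemma will produce orbit equivalences both from pseudogroups and
from $C^*$-algebras.

\begin{lemma}\label{l:criterion}
Let $\kappa\colon\partial E\to\partial F$ be a homeomorphism. Suppose that for every
$e\in E^1$ there is an open set $O\subseteq\G_F$ with
\begin{equation}\label{eq:over}
\setof{(r(\gamma),s(\gamma))}{\gamma\in O}
=\setof{(\kappa(x),\kappa(\sigma_E(x)))}{x\in\Cyl(e)}.
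\end{equation}
Then there are continuous functions $l,m$ satisfying \eqref{eq:oe}.
\end{lemma}

\begin{proof}
Fix $e$ and $O$. The open sets $\kappa^{-1}(r(O\cap\Cyl(\mu,\nu)))$, with
$\mu,\nu\in F^*$, cover $\Cyl(e)$. If $x$ lies in one of them, then $\kappa(x)=r(\gamma)$
for some $\gamma\in O\cap\Cyl(\mu,\nu)$, and \eqref{eq:over} forces
$s(\gamma)=\kappa(\sigma_E(x))$. So \eqref{eq:oe} holds on that set with the constants
$l=|\mu|$ and $m=|\nu|$. By compactness, the cover is refined by a finite partition of
$\Cyl(e)$ into compact open sets. Define $l$ and $m$ to be the corresponding constants on
each piece, and do this for every $e$.
\end{proof}

\subsection{The winding number}

A homomorphism on $\G_E$ can be prescribed freely on the elements $(x,1,\sigma_E(x))$, in
the following sense.

\begin{lemma}\label{l:extend}
Let $\mathcal H$ be a topological groupoid, and let
$h\colon\partial E\to\mathcal H^{(0)}$ and $\eta\colon\partial E^{\geq1}\to\mathcal H$ be
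continuous maps with $r(\eta(x))=h(x)$ and $s(\eta(x))=h(\sigma_E(x))$. Then there is a
unique continuous homomorphism $\phi\colon\G_E\to\mathcal H$ with $\phi|_{\partial E}=h$
and $\phi(x,1,\sigma_E(x))=\eta(x)$ for all $x\in\partial E^{\geq1}$.
\end{lemma}

\begin{proof}
Put $\eta_0=h$ and $\eta_n(x)=\eta(x)\eta(\sigma_E(x))\cdots\eta(\sigma_E^{n-1}(x))$ for
$1\leq n\leq|x|$. The only candidate for $\phi$ is
\[
\phi(x,m-n,y)=\eta_m(x)\,\eta_n(y)^{-1}\qquad\text{when }\sigma_E^m(x)=\sigma_E^n(y).
\]
Raising both $m$ and $n$ by one multiplies both $\eta_m(x)$ and $\eta_n(y)$ on the right
by $\eta(\sigma_E^m(x))$, so $\phi$ is well defined. It is continuous because on
$\Cyl(\mu,\nu)$ we may take $m=|\mu|$ and $n=|\nu|$. After raising exponents, any
composable pair has the form $(x,m-n,y)$, $(y,n-p,z)$ with
$\sigma_E^m(x)=\sigma_E^n(y)=\sigma_E^p(z)$. The product of the two images is then
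$\eta_m(x)\eta_p(z)^{-1}=\phi(x,m-p,z)$.
\end{proof}

\begin{definition}
The edge sets of the cycles in $E$ with no exits are pairwise equal or disjoint. Fix once
and for all one edge in each of these sets, and call these edges \emph{marked}. The
\emph{winding number} is the continuous homomorphism $w_E\colon\G_E\to\Z$, given by
Lemma~\ref{l:extend}, for which $w_E(x,1,\sigma_E(x))$ is $1$ if the first edge of $x$ is
marked and $0$ otherwise.
\end{definition}

Thus $w_E$ has the value $\#\mu-\#\nu$ on $\Cyl(\mu,\nu)$, where $\#\mu$ is the number of
marked edges in $\mu$, counted with multiplicity.

\begin{lemma}\label{l:winding}
Let $\gamma\in\G_E$.
\begin{enumerate}[(a)]
\item If $r(\gamma)\notin W_E$, then $w_E(\gamma)=0$.
\item If $r(\gamma)\in W_E$, then $w_E$ maps the set of elements with the same range and
source as $\gamma$ bijectively onto $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
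In case (a), neither $r(\gamma)$ nor $s(\gamma)$ is in $W_E$, so neither contains a marked
edge. In case (b), write $x=r(\gamma)=\mu\lambda^\infty$ with $\lambda$ vertex-simple and
without exits. Since the edges of $\lambda$ are distinct, the isotropy group at $x$ is
generated by $\tau=(x,|\lambda|,x)\in\Cyl(\mu\lambda,\mu)$, and $w_E(\tau)=\#\lambda=1$.
The elements in question are the $\tau^n\gamma$, $n\in\Z$, and
$w_E(\tau^n\gamma)=n+w_E(\gamma)$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $\theta\colon\G_E\to\G_E$ be a continuous homomorphism that fixes every unit and
satisfies $w_E\circ\theta=w_E$. Then $\theta$ is the identity.
\end{lemma}

\begin{proof}
Note that $\theta$ preserves ranges and sources. Let $\gamma\in\G_E$ and $x=r(\gamma)$. If
$x\in W_E$, then $\theta(\gamma)=\gamma$ by Lemma~\ref{l:winding}(b), so assume that
$x\notin W_E$.

The map $\zeta(\delta)=\theta(\delta)\delta^{-1}$ is continuous on $\G_E$, and
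$\zeta(\delta)$ lies in the isotropy group at $r(\delta)$. Choose $\Cyl(\mu,\nu)$
containing $\zeta(\gamma)$. Then $U=r(\zeta^{-1}(\Cyl(\mu,\nu)))$ is an open neighborhood
of $x$, and each $y\in U$ can be written as $y=\mu z=\nu z$ for some $z$. If
$|\mu|\neq|\nu|$, then by \eqref{eq:prefix} there is only one such $y$, and it is
eventually periodic. This would give $x\in W_E$. Hence $|\mu|=|\nu|$, so
$\zeta(\gamma)=(x,0,x)$ and $\theta(\gamma)=\gamma$.
\end{proof}

\subsection{Lifting an orbit equivalence}

\begin{proposition}\label{p:lift}
Let $\kappa\colon\partial E\to\partial F$ be an orbit equivalence preserving periodic
points. Then there is a unique isomorphism $\phi_\kappa\colon\G_E\to\G_F$ with
$\phi_\kappa|_{\partial E}=\kappa$ and $w_F\circ\phi_\kappa=w_E$.
\end{proposition}

\begin{proof}
With $l,m$ as in \eqref{eq:oe}, define $\xi\colon\partial E^{\geq1}\to\G_F$ by
\[
\xi(x)=\bigl(\kappa(x),\,l(x)-m(x),\,\kappa(\sigma_E(x))\bigr).
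\]
The initial segment $\mu$ of $\kappa(x)$ of length $l(x)$ and the initial segment $\nu$ of
$\kappa(\sigma_E(x))$ of length $m(x)$ are locally constant in $x$. So locally
$\xi=(r|_{\Cyl(\mu,\nu)})^{-1}\circ\kappa$, and $\xi$ is continuous. The set
\[
B=\setof{x\in\partial E^{\geq1}}{w_F(\xi(x))\neq w_E(x,1,\sigma_E(x))}
\]
is therefore closed in $\partial E^{\geq1}$. If $x\notin W_E$, then $\kappa(x)\notin W_F$,
and both winding numbers vanish by Lemma~\ref{l:winding}(a). Hence $B\subseteq W_E$ and
$\kappa(B)\subseteq W_F$.

For $x\in B$, use Lemma~\ref{l:winding}(b) to choose $\eta(x)\in\G_F$ with the same range
and source as $\xi(x)$ and with
\begin{equation}\label{eq:match}
w_F(\eta(x))=w_E(x,1,\sigma_E(x)).
\end{equation}
For $x\notin B$ put $\eta(x)=\xi(x)$, so that \eqref{eq:match} holds everywhere. The map
$\eta$ is continuous, since $B$ is closed and consists of isolated points.
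Lemma~\ref{l:extend}, applied to $\kappa$ and $\eta$, gives a continuous homomorphism
$\phi_\kappa\colon\G_E\to\G_F$ extending $\kappa$. By \eqref{eq:match} and the uniqueness
in that lemma, $w_F\circ\phi_\kappa=w_E$.

In the same way we obtain a continuous homomorphism $\psi\colon\G_F\to\G_E$ extending
$\kappa^{-1}$ with $w_E\circ\psi=w_F$. By Lemma~\ref{l:rigid}, both $\psi\circ\phi_\kappa$
and $\phi_\kappa\circ\psi$ are identity maps, so $\phi_\kappa$ is an isomorphism. If
$\phi$ is another isomorphism as in the statement, then $\psi\circ\phi$ is the identity by
the same lemma, so $\phi=\phi_\kappa$.
\end{proof}

\begin{example}
The passage from $\xi$ to $\eta$ cannot be omitted. Let $E=F$ consist of a single loop, so
that $\partial E$ is a point and $\G_E=\Z$. Then $l=m=0$ satisfies \eqref{eq:oe}, and
$\xi$ extends to the zero homomorphism, whereas $\eta$ extends to the identity.
\end{example}

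\section{Supports and corners}

By Gelfand duality, a diagonal preserving $^*$-isomorphism $\Psi\colon C^*(E)\to C^*(F)$
\emph{induces} a unique homeomorphism $\kappa\colon\partial E\to\partial F$ with
$\Psi(f)=f\circ\kappa^{-1}$ for all $f\in C_0(\partial E)$.

\begin{proposition}\label{p:support}
The homeomorphism $\kappa$ induced by a diagonal preserving $^*$-isomorphism
$\Psi\colon C^*(E)\to C^*(F)$ is an orbit equivalence preserving periodic points.
\end{proposition}

\begin{proof}
Fix $e\in E^1$ and put $a=\Psi(s_e)$. We show that the open set
$O=\setof{\gamma\in\G_F}{a(\gamma)\neq0}$ satisfies \eqref{eq:over}. For
$f\in C_0(\partial E)$, let $f_e\in C_0(\partial E)$ be equal to $f\circ\sigma_E$ on the
compact open set $\Cyl(e)$ and to $0$ elsewhere. Since $s_e$ is the indicator function of
$\setof{(x,1,\sigma_E(x))}{x\in\Cyl(e)}$, the formulas \eqref{eq:conv} give
\[
s_ef=f_es_e\qquad\text{and}\qquad s_es_e^*=1_{\Cyl(e)}.
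\]
Apply $\Psi$ to the first identity and evaluate at $\gamma=(\kappa(x),k,\kappa(y))\in O$.
We get $a(\gamma)f(y)=f_e(x)a(\gamma)$, so $f(y)=f_e(x)$ for all $f$. This forces
$x\in\Cyl(e)$ and $y=\sigma_E(x)$. Conversely, for $x\in\Cyl(e)$ the second identity gives
\[
\sum_{r(\gamma)=\kappa(x)}|a(\gamma)|^2=(aa^*)(\kappa(x))=1,
\]
so some $\gamma\in O$ has range $\kappa(x)$, and its source is $\kappa(\sigma_E(x))$ by
what we just saw. This proves \eqref{eq:over}. The same argument applies to $\Psi^{-1}$,
so $\kappa$ is an orbit equivalence by Lemma~\ref{l:criterion}.

Now let $x\in\partial E$ be isolated, and put $q_x=1_{\{x\}}\in C_0(\partial E)$. By
\eqref{eq:conv}, every element of the corner $q_xC^*(E)q_x$ vanishes off the isotropy
group at $x$. Each $\gamma$ in this group is isolated in $\G_E$, as $r$ is a local
homeomorphism, so the corner contains $1_{\{\gamma\}}$. Hence the corner is
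one-dimensional exactly when the isotropy group is trivial, that is, when $x\notin W_E$.
The same holds in $F$, and $\Psi(q_x)=q_{\kappa(x)}$. Thus $\kappa(W_E)=W_F$.
\end{proof}

\section{Main result}

We can now prove \cite[Theorem~5.3]{AER}. The final assertion below, which keeps track of
the homeomorphism, is also known (\cite{CW,CRST}).

\begin{theorem}\label{t:main}
For graphs $E$ and $F$, the following are equivalent.
\begin{enumerate}
\item\label{i:alg} There is a diagonal preserving $^*$-isomorphism
$\Psi\colon C^*(E)\to C^*(F)$.
\item\label{i:gpd} There is an isomorphism $\phi\colon\G_E\to\G_F$.
\item\label{i:pseudo} There is a homeomorphism $\kappa\colon\partial E\to\partial F$ that
preserves periodic points and satisfies
$\kappa\circ\mathcal P_E\circ\kappa^{-1}=\mathcal P_F$.
\item\label{i:oe} There is an orbit equivalence $\kappa\colon\partial E\to\partial F$
preserving periodic points.
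\end{enumerate}
Moreover, the same homeomorphisms $\partial E\to\partial F$ arise in all four conditions:
as those induced by $\Psi$ in \eqref{i:alg}, as $\phi|_{\partial E}$ in \eqref{i:gpd}, and
as $\kappa$ in \eqref{i:pseudo} and \eqref{i:oe}.
\end{theorem}

\begin{proof}
Each implication below leaves the homeomorphism unchanged.
Proposition~\ref{p:support} gives \eqref{i:alg}$\implies$\eqref{i:oe}, and
Proposition~\ref{p:lift} gives \eqref{i:oe}$\implies$\eqref{i:gpd}.

Assume \eqref{i:gpd} and put $\kappa=\phi|_{\partial E}$. The map
$a\mapsto a\circ\phi^{-1}$ is a $^*$-isomorphism $C_c(\G_E)\to C_c(\G_F)$. It extends to a
$^*$-isomorphism of the groupoid $C^*$-algebras that acts on $C_0(\partial E)$ by
$f\mapsto f\circ\kappa^{-1}$, so \eqref{i:alg} holds by Theorem~\ref{t:model}(a). Also,
$\phi$ matches the open bisections of $\G_E$ with those of $\G_F$, and
$\alpha_{\phi(A)}=\kappa\circ\alpha_A\circ\kappa^{-1}$. Since $W_E$ and $W_F$ are the sets
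of isolated units with nontrivial isotropy, $\kappa(W_E)=W_F$. So \eqref{i:pseudo} holds.

Finally, assume \eqref{i:pseudo} and let $e\in E^1$. The map $\alpha_{\Cyl(e,r(e))}$ sends
$\sigma_E(x)$ to $x$ for $x\in\Cyl(e)$. Its conjugate by $\kappa$ is $\alpha_O$ for some
open bisection $O\subseteq\G_F$, and this says that $O$ satisfies \eqref{eq:over}. The
same applies to $\kappa^{-1}$, so Lemma~\ref{l:criterion} gives \eqref{i:oe}.
\end{proof}

The uniqueness in Proposition~\ref{p:lift} also makes the lifts compatible with
composition.

\begin{corollary}
The orbit equivalences $\partial E\to\partial E$ preserving periodic points form a group,
and restriction to the units is a split surjection from $\operatorname{Aut}(\G_E)$ onto
this group.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, these maps form the image of the restriction homomorphism. The
automorphism $\phi_{\kappa'}\circ\phi_\kappa$ extends $\kappa'\circ\kappa$ and preserves
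$w_E$, so it equals $\phi_{\kappa'\circ\kappa}$. Hence $\kappa\mapsto\phi_\kappa$ is a
splitting.
\end{proof}

\end{document}
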